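\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\si{\sigma}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Y{\mathbb Y}
\newcommand\E{\mathbb E}
\newcommand\wt{\widetilde}
\newcommand\LaN{\La^N_{N-1}}
\newcommand\ccdot{\,\cdot\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Boundary of the extended Macdonald chain]{The boundary of the extended
Macdonald chain: a short proof}
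\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended Macdonald chain is a Markov chain on the extended Gelfand--Tsetlin
graph, with parameters $q,t\in(0,1)$. Olshanski constructed it and proved that
its entrance boundary consists of the infinite double signatures. We give a
short proof of this theorem for all values of the parameters, including the
construction of the chain and the approximation of boundary measures. The
transition probabilities and their extension to configurations with missing
points both come from one finite identity, which is a form of the Pieri rule.
The boundary is then found from the monotonicity of paths and a second moment
inequality.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Many classification problems of asymptotic representation theory amount to
finding the entrance boundary of a Markov chain that runs down the levels of a
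graded graph. The Gelfand--Tsetlin graph leads in this way to the extreme
characters of $U(\infty)$, and the problem has a deformation related to Jack
polynomials (Okounkov--Olshanski \cite{OO}). Olshanski \cite{Ols-2021} solved
the problem at the level of Macdonald polynomials. He worked with a larger
graph, whose vertices are point configurations lying on both sides of the
origin; it is needed for the point processes of \cite{GO}, \cite{Ols-beta}.
His results are the following.

\smallskip

$\bullet$ Theorem A constructs the \emph{extended Macdonald chain}.

$\bullet$ Theorem B, the main theorem, identifies its boundary.

$\bullet$ Theorem C says that coherent systems converge to their boundary
measures.

\smallskip

Our purpose is to give short proofs of all three theorems in full generality.
No result of \cite{Ols-2021} is used. We rely only on standard formulas from
Macdonald's book \cite{M}, recalled in section \ref{sect2.1}, and on textbook
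measure theory.

\subsection{Projective chains}

A \emph{projective chain} consists of countable sets $S_1,S_2,\dots$ and
stochastic matrices $L^N_{N-1}$ of format $S_N\times S_{N-1}$. A \emph{coherent
system} is a sequence of probability measures $M_N$ on $S_N$, written as row
vectors, such that $M_NL^N_{N-1}=M_{N-1}$ for all $N\ge2$. The coherent systems
form a convex set, whose extreme points make up the \emph{boundary} of the
chain. The Borel structure on the boundary is generated by the functions
$\{M_N\}\mapsto M_K(s)$, where $K\ge1$ and $s\in S_K$.

\subsection{Double signatures and point configurations}

Throughout the paper we fix $q,t\in(0,1)$ and $\zeta_+>0>\zeta_-$. It is
convenient to pad finite signatures with $-\infty$.

\begin{definition}
A \emph{signature} is a sequence $a=(a_1\ge a_2\ge\dots)$ with terms in
$\Z\cup\{-\infty\}$; its \emph{length} is the number of finite terms. A
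\emph{double signature} is a pair $(a^+,a^-)$ of signatures. We identify it with
the \emph{configuration} $X\subset\R\setminus\{0\}$ formed by the nonzero
numbers among
$$
x^\pm_i:=\zeta_\pm\, q^{-a^\pm_i}\,t^{i-1},\qquad i=1,2,\dots\qquad
(q^{\infty}:=0).
$$
For $N=0,1,\dots,\infty$, let $\Om_N$ be the set of configurations with
$\#X=N$. Let $\wt\Om$ be the set of all configurations and
$\wt\Om_N:=\{X\in\wt\Om:\#X\le N\}$.
\end{definition}

Thus $\Om_\infty$ is the set of infinite double signatures. Note that
\begin{equation}\label{eq1.A}
|x^\pm_{i+1}|\le t\,|x^\pm_i|.
\end{equation}
We set $[X]:=[x^-_1,x^+_1]$ and $\|X\|:=\max(x^+_1,|x^-_1|)$. If $X$ is
infinite, then $[X]$ is the smallest closed interval containing it.

We give $\wt\Om$ the topology of convergence of each coordinate $x^\pm_i$.
Equivalently, a sequence converges to $X$ if, for each $\varepsilon>0$, its
terms eventually coincide with $X$ outside $(-\varepsilon,\varepsilon)$. This is
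the topology of \cite[\S6.1]{Ols-2021}, in which Theorem C is proved there.

\begin{definition}
Let $X$ and $Y$ correspond to $(a^+,a^-)$ and $(b^+,b^-)$. We write $Y\prec X$
if $a^\pm_i\ge b^\pm_i\ge a^\pm_{i+1}$ for all $i$ and both signs.
\end{definition}

The pairs $Y\prec X$ with $X\in\Om_N$, $Y\in\Om_{N-1}$ are the edges of the
\emph{extended Gelfand--Tsetlin graph}. We will also use the relation $Y\prec X$
when $\#Y=\#X$.

\subsection{Construction of the chain (Theorem A)}

Let $\Y(N)$ be the set of partitions with at most $N$ nonzero parts, and let
$P_\nu=P_\nu(\ccdot;q,t)$ be the Macdonald symmetric function. By \eqref{eq1.A},
a symmetric function can be evaluated at any $X\in\wt\Om$. For $X\in\Om_N$ and
$\nu\in\Y(N)$, the number $P_\nu(X)$ is the value of the $N$-variate Macdonald
polynomial. We set
$$
(z;q)_m:=\prod_{0\le s<m}(1-zq^s)\quad(0\le m\le\infty),\qquad
(z;q,t)_\nu:=\prod_{i\ge1}(zt^{1-i};q)_{\nu_i}.
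$$
The number $(t^N;q,t)_\nu$ is positive for $\nu\in\Y(N)$ and tends to $1$ as
$N\to\infty$. The series below are required to converge absolutely.

\begin{theoremA}[Olshanski \cite{Ols-2021}]
For every $N\ge2$, exactly one stochastic matrix $\LaN$ of format
$\Om_N\times\Om_{N-1}$ satisfies
\begin{equation}\label{eq1.B}
\sum_{Y}\LaN(X,Y)\frac{P_\nu(Y)}{(t^{N-1};q,t)_\nu}
=\frac{P_\nu(X)}{(t^N;q,t)_\nu},\qquad \nu\in\Y(N-1),
\end{equation}
for all $X\in\Om_N$. The entry $\LaN(X,Y)$ is nonzero if and only if $Y\prec X$.
\end{theoremA}

The projective chain $\{\Om_N,\LaN\}$ is the extended Macdonald chain.

\subsection{The boundary and the approximation theorem (Theorems B and C)}

\begin{theoremB}[Olshanski \cite{Ols-2021}]
For every $X\in\Om_\infty$ and $K\ge1$, exactly one probability measure
$\La^\infty_K(X,\ccdot)$ on $\Om_K$ satisfies
\begin{equation}\label{eq1.C}
\sum_{Y}\La^\infty_K(X,Y)\frac{P_\nu(Y)}{(t^K;q,t)_\nu}=P_\nu(X),\qquad
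\nu\in\Y(K).
\end{equation}
It is concentrated on the configurations $Y\subset[X]$. The map
$X\mapsto\{\La^\infty_K(X,\ccdot)\}_{K\ge1}$ is a Borel isomorphism of\/
$\Om_\infty$ onto the boundary of the extended Macdonald chain.
\end{theoremB}

\begin{theoremC}[Olshanski \cite{Ols-2021}]
Every coherent system has the form $M_N=M_\infty\La^\infty_N$ for a unique
probability measure $M_\infty$ on $\Om_\infty$, and $M_N\to M_\infty$ weakly on
$\wt\Om$.
\end{theoremC}

\subsection{Earlier work and the present approach}

For configurations on one side of the origin, the boundary was first found by
Gorin \cite{G} when $t=q$, and then by Cuenca \cite{C} when $t$ is a positive
integral power of $q$; a Hall--Littlewood version is due to Van Peski \cite{VP}.
The two-sided case with $t=q$ was settled by Gorin and Olshanski \cite{GO} and,
by another method, in \cite{Ols-2016}. For general $q$ and $t$, the only proof
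known to us is that of \cite{Ols-2021}. The present one differs from it in four
places. (Section and theorem numbers refer to the arXiv version.)

\smallskip

1. In \cite[\S\S3--5]{Ols-2021}, Theorem A is deduced from Okounkov's
$q$-integral \cite{Ok}, whose terms may be singular at the points of $\Om_N$ and
have to be specialized one variable at a time. We use instead a finite sum with
positive weights, which depends on an integer $r$ (Proposition \ref{prop3.A}).
Theorem A is its limit as $r\to\infty$.

2. One must show that no point is lost at the origin when $N\to\infty$. In
\cite[\S6]{Ols-2021} the matrices are extended by continuity to $\wt\Om_N$, and
a long series of estimates determines the support of the extension. We obtain
the extension in closed form, by summing the same identity over $r$ (formula
\eqref{eq4.B}). Its support is then visible.

3. One must also show that no point escapes to infinity. In
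\cite[\S8.2]{Ols-2021} this rests on a residue computation. We need only the
case $\nu=(2)$ of \eqref{eq1.B}.

4. The proof in \cite[\S\S7--8]{Ols-2021} uses general theorems on the integral
representation and approximation of coherent systems, and a decomposition of
Gibbs measures. We use none of these. The points move monotonically along a
random path, and $M_\infty$ is the law of their limit.

\smallskip

Several of our ingredients are not new. For generic values of the variables,
Proposition \ref{prop3.A} is the eigenvalue equation for Noumi's $q$-difference
operators (see Noumi--Sano \cite{NS} and Borodin--Corwin
\cite[Proposition 2.2.17]{BC}). We prove the version we need by the familiar
device of exchanging Pieri rules and difference equations \cite[ch.~VI, \S6]{M}.
The same symmetry is applied to the branching rule, in the one-sided case, in
\cite[\S\S2, 3.5]{Ols-2021} and in Forrester--Rains \cite{FR}. For
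$\nu=\varnothing$, the kinship between sums of this type and $q$-integrals is
discussed by Ito and Forrester \cite{IF}. From \cite{Ols-2016} and
\cite{Ols-2021} we borrow the space $\wt\Om$, the method of moments (Lemma
\ref{lemma2.A} and Proposition \ref{prop5.A}), the idea of keeping track of the
number of points, and the idea of controlling $\|X\|$ from the first level.
Reading the boundary off a random path goes back to Vershik and Kerov \cite{VK},
and the stabilization of coordinates appears in \cite{G}.

\subsection{Organization of the paper}

Section \ref{sect2} collects preliminaries. The finite identity is proved in
section \ref{sect3}. Section \ref{sect4} derives from it Theorem A and the
extended matrices. Section \ref{sect5} contains the proof of Theorems B and C.

\section{Preliminaries}\label{sect2}

\subsection{Formulas from Macdonald's book}\label{sect2.1}

Everything here is from \cite[ch.~VI]{M}. The $P_\nu$ are homogeneous and form a
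basis of the algebra of symmetric functions. If $\nu\notin\Y(n)$, then $P_\nu$
vanishes when at most $n$ variables are nonzero. The symmetric functions $g_r$
are defined by
$$
\sum_{r\ge0}g_r(x_1,x_2,\dots)u^r=\prod_i\frac{(tux_i;q)_\infty}{(ux_i;q)_\infty},
$$
and $(t;q)_rP_{(r)}=(q;q)_r\,g_r$. In particular, in terms of the power sums
$p_k$,
\begin{equation}\label{eq2.A}
(t;q)_2P_{(2)}=\tfrac12(1-q)(1-t^2)\,p_2+\tfrac12(1+q)(1-t)^2\,p_1^2 .
\end{equation}

Now fix the number $n$ of variables. Set $f(z):=(tz;q)_\infty/(qz;q)_\infty$ and
$$
\bar\mu:=(q^{\mu_1}t^{n-1},\,q^{\mu_2}t^{n-2},\dots,\,q^{\mu_n}),\qquad
\mu\in\Y(n),
$$
so that $\bar0=(t^{n-1},\dots,1)$.

\smallskip

$\bullet$ \emph{Pieri rule} ((6.24) and \S6, Example 2). Let $\mu$ have exactly
$n$ nonzero parts. Then $g_rP_\mu=\sum_\la\varphi_{\la/\mu}P_\la$, summed over
$\la\in\Y(n)$ with $\la_1\ge\mu_1\ge\dots\ge\la_n\ge\mu_n$ and $|\la|-|\mu|=r$,
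where
\begin{equation}\label{eq2.B}
\varphi_{\la/\mu}=\prod_{1\le i\le j\le n}
\frac{f(q^{\la_i-\la_j}t^{j-i})\,f(q^{\mu_i-\mu_{j+1}}t^{j-i})}
{f(q^{\la_i-\mu_j}t^{j-i})\,f(q^{\mu_i-\la_{j+1}}t^{j-i})}.
\end{equation}

$\bullet$ \emph{Principal specialization} (6.11). With a constant $C_n\ne0$
independent of $\mu$,
\begin{equation}\label{eq2.C}
P_\mu(\bar0)=C_n\prod_{1\le i<j\le n}t^{\mu_j}\,
\frac{1-q^{\mu_i-\mu_j}t^{j-i}}{f(q^{\mu_i-\mu_j}t^{j-i})}.
\end{equation}

$\bullet$ \emph{Symmetry} (6.6). For $\mu,\nu\in\Y(n)$,
\begin{equation}\label{eq2.D}
P_\mu(\bar\nu)/P_\mu(\bar0)=P_\nu(\bar\mu)/P_\nu(\bar0).
\end{equation}

\subsection{The method of moments}

The space $\wt\Om$ is a closed subset of a countable product of real lines. So
it is separable and metrizable, and the sets $B_R:=\{X:\|X\|\le R\}$ are
compact. Every convergent sequence lies in some $B_R$. The sets $\{X:\#X\ge K\}$
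are open, and hence the sets $\wt\Om_K$ are closed.

By \eqref{eq1.A}, the series $p_k(X)$ converge uniformly on each $B_R$, so
symmetric functions are continuous on $\wt\Om$. They separate points, because
the elementary symmetric functions are the Taylor coefficients of
$\prod_{x\in X}(1+xz)$. We write $\langle M,F\rangle$ for the integral of $F$
against $M$, and call the numbers $\langle M,P_\nu\rangle$ the \emph{moments} of
$M$. If $M$ lives on $\wt\Om_K$, its moments with $\nu\notin\Y(K)$ vanish.

\begin{lemma}\label{lemma2.A}
{\rm(i)} If the moments of a sequence of probability measures on $B_R$ converge,
then the measures converge weakly to a probability measure on $B_R$ with the
limiting moments.

{\rm(ii)} A probability measure on $B_R$ is determined by its moments among all
probability measures on $\wt\Om$.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, the $P_\nu$ span a dense subspace of
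$C(B_R)$. This gives (i), and also (ii) for two measures on $B_R$. If $M'$ has
the same moments as a measure $M$ on $B_R$, then
$$
\langle M',\|\cdot\|^{2k}\rangle\le\langle M',p_{2k}\rangle
=\langle M,p_{2k}\rangle\le\frac{2R^{2k}}{1-t}\qquad\text{for all $k\ge1$},
$$
so $M'$ also lives on $B_R$.
\end{proof}

\section{The Pieri rule on two-sided configurations}\label{sect3}

\subsection{The weights}

Let $X=\{x_1,\dots,x_n\}\in\Om_n$, with the points listed in any order. Call a
point \emph{inner} if it is the nearest to $0$ among the points of its sign. A
configuration $Y\prec X$ is obtained by moving each $x_i$ to
$$
y_i=q^{m_i}x_i,\qquad m_i\in\{0,1,2,\dots,\infty\},
$$
where $m_i$ is the difference of the corresponding terms of the signatures. The
value $m_i=\infty$ means that the point disappears. The exponents of the inner
points are arbitrary. The other exponents are restricted to finite ranges by the
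conditions
\begin{equation}\label{eq3.A}
ty_i/x_j\ge1\quad\text{whenever}\quad x_i/x_j>1,
\end{equation}
and there are no further constraints. For $Y\prec X$ we set
$|m|:=m_1+\dots+m_n$ and
\begin{equation}\label{eq3.B}
W(X,Y):=\prod_{1\le i<j\le n}\frac{y_i-y_j}{x_i-x_j}\;
\prod_{i,j=1}^n\frac{(tx_i/x_j;q)_{m_i}}{(qx_i/x_j;q)_{m_i}}.
\end{equation}
This does not depend on the order of the points.

\begin{lemma}\label{lemma3.A}
If $Y\prec X$ and $\#Y\ge n-1$, then no denominator in \eqref{eq3.B} vanishes,
and $W(X,Y)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq3.A}, and since at most one $y_i$ is zero, the $y_i$ are distinct
and are ordered in the same way as the $x_i$. So the first product is positive.
The $(i,j)$th fraction in the second product is made of the factors
$1-q^stx_i/x_j$ and $1-q^{s+1}x_i/x_j$ with $0\le s<m_i$. If $x_i/x_j\le1$, they
are all positive. If $x_i/x_j>1$, then $m_i$ is finite, and all $2m_i$ factors
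are negative by \eqref{eq3.A}.
\end{proof}

\subsection{The identity}

\begin{proposition}\label{prop3.A}
For $n\ge1$, $X\in\Om_n$, $\nu\in\Y(n)$, and $r=0,1,2,\dots$,
\begin{equation}\label{eq3.C}
\sum_{Y\prec X:\ |m|=r}W(X,Y)P_\nu(Y)=g_r(\bar\nu)P_\nu(X).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step} 1. Suppose that all points of $X$ have the same sign, and let
$a_1\ge\dots\ge a_n$ be the signature. Both sides of \eqref{eq3.C} are
homogeneous of degree $|\nu|$ in the $x_i$. After rescaling we may therefore
take $(x_1,\dots,x_n)=\bar\mu$, where $\mu_i:=A-a_{n+1-i}$ with an integer
$A>a_1$. Then $(y_1,\dots,y_n)=\bar\la$, where $\la=\mu+m$ runs over exactly the
partitions in the Pieri rule. Divide the Pieri rule by $P_\mu(\bar0)$, evaluate
it at $\bar\nu$, and apply \eqref{eq2.D} to both sides. The result is
$$
g_r(\bar\nu)P_\nu(\bar\mu)
=\sum_\la\varphi_{\la/\mu}\frac{P_\la(\bar0)}{P_\mu(\bar0)}\,P_\nu(\bar\la).
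$$
It remains to identify the coefficients. In the variables $x_i$ and $y_i$,
formulas \eqref{eq2.B} and \eqref{eq2.C} read
\begin{gather*}
\varphi_{\la/\mu}=\prod_{i\le j}\frac{f(y_i/y_j)}{f(y_i/x_j)}\,
\prod_{i<j}\frac{f(t^{-1}x_i/x_j)}{f(t^{-1}x_i/y_j)},\\
\frac{P_\la(\bar0)}{P_\mu(\bar0)}=\prod_{i<j}\Bigl(\frac tq\Bigr)^{m_j}\,
\frac{y_i-y_j}{x_i-x_j}\,\frac{f(x_i/x_j)}{f(y_i/y_j)}.
\end{gather*}
All arguments of $f$ here lie in $(0,1]$, where $f$ is finite and positive. The
product of the two expressions is $W(X,Y)$, because
\begin{align*}
\frac{f(x_i/x_j)}{f(y_i/x_j)}
&=\frac{(tx_i/x_j;q)_{m_i}}{(qx_i/x_j;q)_{m_i}} &&(i\le j),\\
\Bigl(\frac tq\Bigr)^{m_j}\frac{f(t^{-1}x_i/x_j)}{f(t^{-1}x_i/y_j)}
&=\prod_{s=1}^{m_j}\frac tq\cdot\frac{1-q^{1-s}t^{-1}x_i/x_j}{1-q^{-s}x_i/x_j}
=\frac{(tx_j/x_i;q)_{m_j}}{(qx_j/x_i;q)_{m_j}} &&(i<j).
\end{align*}

\emph{Step} 2. Now let $a^+$ and $a^-$ have lengths $k\ge1$ and $l\ge1$.
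Multiply the negative points of $X$ by a variable $z$, keeping the same finite
set of exponent vectors $m$ in \eqref{eq3.C}. Both sides become rational
functions of $z$, which are regular at $z=1$ by Lemma \ref{lemma3.A}.

Take $z=q^Lt^k\zeta_+/\zeta_-$, where $L$ is an integer with
$a^+_k-a^-_1+L\ge r$. Then $X$ turns into the positive configuration with
signature
$$
(a^+_1,\dots,a^+_k,\ a^-_1-L,\dots,a^-_l-L).
$$
For this configuration, interlacing imposes just one additional constraint: the
exponent of $x^+_k$ must not exceed $a^+_k-a^-_1+L$. This is automatic when
$|m|=r$. So, by step 1, the two rational functions agree at infinitely many
points. Hence they agree at $z=1$.
\end{proof}

The eigenvalues in \eqref{eq3.C} have the following generating function, for
$|u|<1$:
\begin{equation}\label{eq3.D}
\sum_{r\ge0}g_r(\bar\nu)u^r
=\prod_{i=1}^n\frac{(uq^{\nu_i}t^{n-i+1};q)_\infty}{(uq^{\nu_i}t^{n-i};q)_\infty}
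=\frac{(ut^n;q)_\infty}{(u;q)_\infty}\cdot
\frac{(ut^{n-1};q,t)_\nu}{(ut^n;q,t)_\nu}.
\end{equation}

\section{Proof of Theorem A and the extended matrices}\label{sect4}

\subsection{Proof of Theorem A}

For $X\in\Om_N$ and $Y\in\Om_{N-1}$ with $Y\prec X$ we set
\begin{equation}\label{eq4.A}
\LaN(X,Y):=\frac{(q;q)_\infty}{(t^N;q)_\infty}\,W(X,Y),
\end{equation}
and we set the other entries to zero. By Lemma \ref{lemma3.A}, the numbers
\eqref{eq4.A} are positive. To prove \eqref{eq1.B}, take $n=N$ and
$\nu\in\Y(N-1)$ in \eqref{eq3.C}, and let $r\to\infty$.

\emph{The right-hand side.} Since $\nu_N=0$, the only singularity of
\eqref{eq3.D} in the disc $|u|<1/\max(q,t)$ is a simple pole at $u=1$. Hence
$$
\lim_{r\to\infty}g_r(\bar\nu)=\frac{(t^N;q)_\infty}{(q;q)_\infty}\cdot
\frac{(t^{N-1};q,t)_\nu}{(t^N;q,t)_\nu}.
$$

\emph{The left-hand side.} We claim that it tends to $\sum W(X,Y)P_\nu(Y)$,
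summed over $Y\in\Om_{N-1}$ with $Y\prec X$, that is, over the vectors $m$ with
exactly one infinite exponent. If $X$ has one inner point, then the other
exponents range over a finite set, the exponent of the inner point tends to
$\infty$, and the claim is clear.

Suppose there are two inner points, $x_1$ and $x_2$. Then
$$
|W(X,Y)P_\nu(Y)|\le\mathrm{const}\cdot q^{\min(m_1,m_2)},
$$
because the factor $y_1-y_2$ obeys this bound and all other factors are bounded.
Split the sum into the parts $m_1\le m_2$ and $m_1>m_2$. In the first part, use
$m_1,m_3,\dots,m_N$ as summation variables. When they are fixed, $m_2\to\infty$
as $r\to\infty$. By dominated convergence, the first part tends to the sum of
the terms with $m_2=\infty$. In the same way, the second part tends to the sum
of the terms with $m_1=\infty$. The claim follows.

This proves \eqref{eq1.B}. The case $\nu=\varnothing$ shows that the matrix is
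stochastic, and uniqueness follows from Lemma \ref{lemma2.A}(ii). \qed

\subsection{The extended matrices}

We enlarge $\LaN$ to a matrix of format $\wt\Om_N\times\wt\Om_{N-1}$, without
changing the notation. The rows indexed by $\Om_N$ are completed with zeros. For
$X,Y\in\Om_n$ with $n<N$ and $Y\prec X$ we set
\begin{equation}\label{eq4.B}
\LaN(X,Y):=\frac{(t^{N-n};q)_\infty}{(t^N;q)_\infty}\;t^{(N-n)|m|}\,W(X,Y);
\end{equation}
in particular, $\LaN(\varnothing,\varnothing)=1$. All remaining entries are
zero. For $N>K\ge1$, let $\La^N_K:=\LaN\cdots\La^{K+1}_K$.

\begin{proposition}\label{prop4.A}
The matrices $\La^N_K$ are stochastic. For $X\in\wt\Om_N$ we have
\begin{equation}\label{eq4.C}
\langle\La^N_K(X,\ccdot),P_\nu\rangle
=\frac{(t^K;q,t)_\nu}{(t^N;q,t)_\nu}\,P_\nu(X),\qquad\nu\in\Y(K).
\end{equation}
If $\La^N_K(X,Y)>0$, then $Y\subset[X]$ and $\#Y=\min(\#X,K)$.
\end{proposition}

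\begin{proof}
It suffices to treat $K=N-1$. The entries are nonnegative by Lemma
\ref{lemma3.A}, and the last assertion holds by definition. Let $n:=\#X$. For
$n=N$, \eqref{eq4.C} is \eqref{eq1.B}, and for $n=0$ it is trivial. Let $0<n<N$.
If $\nu\notin\Y(n)$, both sides vanish. If $\nu\in\Y(n)$, multiply \eqref{eq3.C}
by $u^r$ with $u=t^{N-n}$, sum over $r$, and use \eqref{eq3.D}. The case
$\nu=\varnothing$ shows that the row sum is $1$; it also gives absolute
convergence for all $\nu$, since $P_\nu$ is bounded on $B_{\|X\|}$.
\end{proof}

\begin{remark}
By \eqref{eq4.C} and Lemma \ref{lemma2.A}, the measure $\LaN(X,\ccdot)$ depends
continuously on $X\in\wt\Om_N$. So \eqref{eq4.B} is an explicit formula for the
continuous extension studied in \cite[\S6]{Ols-2021}, and it contains the
support theorem \cite[Theorem 6.5]{Ols-2021}.
\end{remark}

\section{Proof of Theorems B and C}\label{sect5}

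\subsection{The kernels $\La^\infty_K$}

\begin{proposition}\label{prop5.A}
For $X\in\wt\Om$ and $K\ge1$ there is a unique probability measure
$\La^\infty_K(X,\ccdot)$ on $\wt\Om_K$ satisfying \eqref{eq1.C}. It is
concentrated on $\{Y:Y\subset[X]\}$ and is weakly continuous in $X$, so that
$\La^\infty_K$ is a Markov kernel. Moreover{\rm:}

{\rm(i)} if $X(N)\in\wt\Om_N$ and $X(N)\to X$, then
$\La^N_K(X(N),\ccdot)\to\La^\infty_K(X,\ccdot)$ weakly{\rm;}

{\rm(ii)} $\La^\infty_N\La^N_K=\La^\infty_K$ for $N>K${\rm;}

{\rm(iii)} $\La^\infty_N(X,\ccdot)$ converges weakly to the point mass
$\delta_X$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $X(N)\to X$ as in (i). The measures $\La^N_K(X(N),\ccdot)$ live on a common
$B_R$. By \eqref{eq4.C}, their moments tend to $(t^K;q,t)_\nu P_\nu(X)$ for
$\nu\in\Y(K)$. By Lemma \ref{lemma2.A}, they converge weakly to a measure on
$\wt\Om_K$, which is the only one satisfying \eqref{eq1.C}. For any $X$ we may
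take as $X(N)$ its $N$ points of largest absolute value, or $X$ itself if
$\#X\le N$. This gives existence and the assertion about the support.

The rest also follows from Lemma \ref{lemma2.A}. The moments of
$\La^\infty_K(X,\ccdot)$ are continuous in $X$. The two sides of (ii) have the
same moments, by \eqref{eq4.C}. Finally, (iii) holds because
$(t^N;q,t)_\nu P_\nu(X)\to P_\nu(X)$.
\end{proof}

\begin{corollary}\label{cor5.A}
If $X\in\Om_\infty$, then $\La^\infty_K(X,\Om_K)=1$ for every $K$.
\end{corollary}

\begin{proof}
Let $U:=\{Y\in\wt\Om:\#Y\ge K\}$. By Proposition \ref{prop4.A},
$\La^N_K(Y,\Om_K)$ equals $1$ for $Y\in U$ and $0$ otherwise. So (ii) gives
$\La^\infty_K(X,\Om_K)=\La^\infty_N(X,U)$ for all $N>K$. The set $U$ is open and
contains $X$, so the right-hand side tends to $1$ by (iii).
\end{proof}

\subsection{A second moment bound}

\begin{lemma}\label{lemma5.A}
Let $c:=\frac14(1-q)(1-t^2)$. For every coherent system, every $N\ge2$ and every
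$R>0$,
$$
M_N\{X:\|X\|>R\}\le c^{-1}M_1\{Y:\|Y\|>\sqrt c\,R\}.
$$
\end{lemma}

\begin{proof}
Let $\|X\|>R$, and let $Y=\{y\}$ have law $\La^N_1(X,\ccdot)$. By \eqref{eq4.C}
with $\nu=(2)$ and by \eqref{eq2.A},
$$
\E\,y^2=\frac{(t;q)_2P_{(2)}(X)}{(t^N;q)_2}\ge2c\,p_2(X)\ge2c\|X\|^2 .
$$
On the other hand, $y^2\le\|X\|^2$. Hence the event $y^2\ge c\|X\|^2$ has
probability at least $c$, and on this event $|y|>\sqrt c\,R$. Now sum over $X$
with the weights $M_N(X)$ and use $M_N\La^N_1=M_1$.
\end{proof}

\subsection{Coherent systems}

\begin{theorem}\label{thm5.A}
The map $\si\mapsto\{\si\La^\infty_N\}_{N\ge1}$ is an affine bijection from the
probability Borel measures on $\Om_\infty$ onto the coherent systems of the
extended Macdonald chain. Moreover, $\si\La^\infty_N\to\si$ weakly on $\wt\Om$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor5.A} and Proposition \ref{prop5.A}(ii),
$\{\si\La^\infty_N\}$ is a coherent system. By Proposition \ref{prop5.A}(iii)
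and bounded convergence, $\si\La^\infty_N\to\si$. In particular, the map is
injective.

Now let $\{M_N\}$ be any coherent system. The probability measures
$$
M_N(X(N))\prod_{K=2}^N\La^K_{K-1}(X(K),X(K-1))\quad\text{on}\quad
\Om_1\times\dots\times\Om_N
$$
are consistent. So Kolmogorov's theorem gives a random path
$X(1)\prec X(2)\prec\cdots$ in which $X(N)$ has law $M_N$. Along the path, the
absolute value of each coordinate $x^\pm_i$ is nondecreasing. Therefore
$$
\operatorname{Prob}\Bigl\{\sup_N\|X(N)\|>R\Bigr\}
=\lim_{N\to\infty}M_N\{X:\|X\|>R\},
$$
which tends to $0$ as $R\to\infty$ by Lemma \ref{lemma5.A}. Thus, almost surely,
all coordinates are bounded and monotone, and $X(N)$ converges to some
$X(\infty)\in\wt\Om$. Monotonicity also gives $\#X(\infty)\ge\#X(N)=N$ for all
$N$, so that $X(\infty)\in\Om_\infty$.

Let $\si$ be the law of $X(\infty)$, and let $F$ be a bounded continuous
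function on $\wt\Om$. By Proposition \ref{prop5.A}(i) and bounded convergence,
as $N\to\infty$,
$$
\langle M_K,F\rangle=\E\,\langle\La^N_K(X(N),\ccdot),F\rangle\;\longrightarrow\;
\E\,\langle\La^\infty_K(X(\infty),\ccdot),F\rangle
=\langle\si\La^\infty_K,F\rangle.
$$
Hence $M_K=\si\La^\infty_K$ for all $K$.
\end{proof}

\subsection{End of proof}

Theorem C is Theorem \ref{thm5.A}, with $M_\infty=\si$.

In Theorem B, the assertions about the measures $\La^\infty_K(X,\ccdot)$ are
contained in Proposition \ref{prop5.A} and Corollary \ref{cor5.A}. An affine
bijection preserves extreme points, and the extreme probability measures on
$\Om_\infty$ are the point masses. So, by Theorem \ref{thm5.A}, the map
$X\mapsto\{\La^\infty_K(X,\ccdot)\}$ is a bijection of $\Om_\infty$ onto the
boundary.

It remains to compare the Borel structures. That of the boundary corresponds to
the $\si$-algebra generated by the functions $X\mapsto\La^\infty_K(X,Y)$, which
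are Borel. Conversely, by Proposition \ref{prop5.A}(iii), every bounded
continuous function $F$ on $\wt\Om$ satisfies
$$
F(X)=\lim_{N\to\infty}\sum_{Y\in\Om_N}\La^\infty_N(X,Y)F(Y),\qquad
X\in\Om_\infty,
$$
and hence is measurable for that $\si$-algebra. Such functions generate the
Borel structure of $\Om_\infty$. Theorems B and C are proved. \qed

\subsection{Remarks}

\subsubsection{Convergence along paths}
The proof gives Theorem C in a pathwise form: the random path attached to a
coherent system converges almost surely, and its limit has law $M_\infty$.

\subsubsection{The chain $\{\wt\Om_N,\LaN\}$}
Lemma \ref{lemma5.A}, Theorem \ref{thm5.A} and the concluding argument apply
equally to the extended matrices, with $\wt\Om$ in place of $\Om_\infty$; one
simply omits the statements about the number of points. Thus the boundary of
that chain is $\wt\Om$, and the approximation theorem holds for it as well. This
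recovers \cite[Theorems 8.1 and 8.5]{Ols-2021}.

\end{document}
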